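# A Neumaier theorem for nonregular graphs with three eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Γ be a connected nonregular graph on $n$ vertices with exactly three eigenvalues $\theta>r>-s$, and suppose Γ is not complete bipartite. We prove that $n=O(\min(r,s)^6)$. Thus bounding either $r$ or $s$ leaves only finitely many graphs, whatever the number of distinct degrees. This solves a problem of Cheng, Gavrilyuk, Greaves and Koolen. We also prove that Γ has a vertex of degree at least $(1/2-o(1))n$, which is sharp, and that its degrees concentrate at two values. Finally, we show that the coherent rank of such graphs is unbounded, answering a question of Greaves and Yip.

## 1. Introduction

A connected regular graph with three distinct eigenvalues is strongly regular. Neumaier [12] proved that, for each $s$, all but finitely many connected strongly regular graphs with smallest eigenvalue at least $-s$ are complete multipartite, Latin square or Steiner graphs. We prove the nonregular counterpart.

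Let $\mathcal G$ be the class of connected nonregular graphs with exactly three adjacency eigenvalues, excluding complete bipartite graphs. For $\Gamma\in\mathcal G$, write $n$ for the order, $d_x$ for the degree of $x$, $\Delta$ for the maximum degree, and $\theta>r>-s$ for the eigenvalues. Put
$$m=\min(r,s),\qquad M=\max(r,s).$$
We write $f\lesssim g$ for $f=O(g)$. All implied constants are absolute and effective.

### Previous results

- Van Dam [4] classified the graphs in $\mathcal G$ with $s\le2$. Cheng, Greaves and Koolen [3] classified those with $r\le1$.
- Cheng, Gavrilyuk, Greaves and Koolen [2] proved $n=O((rs)^4)$, which gives finiteness when both eigenvalues are bounded. They also proved finiteness for biregular graphs (those with two degrees) when $r$ is bounded, and for cones over strongly regular graphs when either eigenvalue is bounded. Their Problem (V) asks whether there are only finitely many biregular graphs when $s$ is bounded.
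- De Caen asked whether a graph in $\mathcal G$ has at most three distinct degrees. It is not known whether the number of degrees is bounded at all [2, Problem (X)].
- Greaves and Yip [7] asked whether the coherent rank is unbounded on $\mathcal G$, and proposed a conjectural family. In [8] they constructed an infinite family of coherent rank 12. Van Dam, Ge and Koolen [5] proved unboundedness for regular graphs with four eigenvalues.

### New results

**Theorem 1.** Every $\Gamma\in\mathcal G$ satisfies
$$n\lesssim m^2M+m^4\qquad\text{and}\qquad M\lesssim m^4.$$
In particular, $n\lesssim\min(r,s)^6$.

This solves Problem (V) with a polynomial bound, and it removes the biregularity assumption for both eigenvalues. Consequently Neumaier's theorem, as stated above, holds for all connected graphs with three eigenvalues.

**Theorem 2.** Let $\Gamma\in\mathcal G$.

(a) There are real numbers $k_1,k_2$ such that
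$$\sum_x\operatorname{dist}(d_x,\{k_1,k_2\})^2\lesssim nM^2\lesssim n^{5/2}.$$
Hence, for every $\eta>0$, all but $O(\eta^{-2}\sqrt n)$ vertices have degree within $\eta n$ of $k_1$ or $k_2$.

(b) The number of distinct degrees is $O(\min(m^2,M^{2/3}))$.

(c) $\Delta\ge n/2-O(n/m)\ge n/2-O(n^{5/6})$.

By (c), a connected graph with three eigenvalues and maximum degree below $n/2-Cn^{5/6}$ is strongly regular. The constant $1/2$ is best possible: van Dam's graphs from affine 3-spaces [4, §2.3] have $n=2q^3+q^2+q$ and $\Delta=q^3+2q^2$.

We do not settle de Caen's question. Parts (a) and (b) are approximate and quantitative forms of it.

**Theorem 3.** For every $q=64^h$ with $h\ge1$, there is a connected biregular graph on $5q^2+q$ vertices with eigenvalues $2q^2+3q,\ q,\ -q$ and coherent rank at least $q^{1/3}$.

The key to Theorems 1 and 2 is Lemma 5, which turns any failure of regularity into a large entry of the Perron vector. If that entry is much larger than $\sqrt{rs}$, the graph splits into an almost complete part and a sparse part. Two positive semidefinite matrices then limit the size of the almost complete part, one in terms of $s$ and the other in terms of $r$.

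## 2. The Perron vector

In Sections 2–5, fix $\Gamma\in\mathcal G$ with adjacency matrix $A$. We write $N(x)$ for the neighbourhood of $x$, $\mathbf 1_X$ for the indicator vector of $X$, and $e_x=\mathbf 1_{\{x\}}$.

We use the following known facts from [4, Propositions 2 and 3] and [2, §2]. We have $r>0$ and $s\ge\sqrt2$. The numbers $r-s$ and $rs$ are integers, and either $r$ and $s$ are integers or $s=r+1$. There is a positive $\theta$-eigenvector $\alpha$ with
$$(A-rI)(A+sI)=\alpha\alpha^{\mathsf T},\qquad\text{so that}\qquad \|\alpha\|^2=(\theta-r)(\theta+s).$$

It follows that $r>1/2$ and $s>3/2$. Put
$$P=rs,\qquad K=r(s-1),\qquad b=\max_x\alpha_x.$$
Then $P\ge1$, $K\ge P/3$ and $M\le2P$. For $x\ne y$, the matrix identity gives
$$d_x=\alpha_x^2+P,\qquad |N(x)\cap N(y)|=\alpha_x\alpha_y+(r-s)A_{xy}.\tag{1}$$
In particular $s\le\theta\le\Delta=b^2+P<n$.

All products $\alpha_x\alpha_y$ are integers. Hence every $\alpha_x\ge1$, and distinct entries of $\alpha$ differ by at least 1. Subtracting the two equations in (1), as in [2, §3], gives for all $x,y$
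$$0\le|N(y)\setminus N(x)|\le3P+\alpha_y(\alpha_y-\alpha_x).\tag{2}$$

The first lemma is a form of the standard absolute bound; compare [1].

**Lemma 4.** $M^2\lesssim m^2n$.

*Proof.* Let $\lambda\in\{r,-s\}$, and let $B=A-\lambda I$ have rank $k$. With $\circ$ denoting the entrywise product,
$$B\circ B-B=(\lambda^2+\lambda)I\ne0.$$
Hence $n\le k^2+k\le2k^2$.

Now take the trace of $B$. For $\lambda=-s$ it gives $k(r+s)\le ns$. For $\lambda=r$ it gives $k(r+s)=nr+\theta+s\le n(r+2)$. Therefore $(r+s)^2\le2n(m+2)^2$. ∎

Define
$$c=\frac{\sum_x\alpha_x}{\theta+s},\qquad g(t)=t^2-ct+K.$$

**Lemma 5.** The polynomial $g$ has real roots $0<u\le w$, and $b/4\le w\le b$. Moreover,
$$\sum_xg(\alpha_x)\le0,\qquad \sum_xg(\alpha_x)^2\le(r+s)^2\sum_x(1-\alpha_x/w)^2,\tag{3}$$
and $\min_x\alpha_x^2\le3P$.

*Proof.* Let $\xi$ be the orthogonal projection of $\mathbf 1$ onto $\alpha^\perp$. By (1), the vector $(A-rI)\xi$ has entries $g(\alpha_x)$. It is orthogonal to $\alpha$, and $A-rI$ is negative semidefinite on $\alpha^\perp$. Thus
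$$\sum_x\alpha_xg(\alpha_x)=0,\qquad \sum_xg(\alpha_x)=\xi^{\mathsf T}(A-rI)\xi\le0.$$
The first equation shows that $g$ is nonpositive at some positive number. Since $g(0)>0$, it has roots $0<u\le w$. Combining the two relations,
$$\sum_x(\alpha_x-u)^2(\alpha_x-w)=\sum_x(\alpha_x-u)g(\alpha_x)\ge0.$$
Since Γ is not regular, some $\alpha_x\ne u$. If $b<w$, the left side would therefore be negative. So $w\le b$.

Also $\sum_x\alpha_x\ge\theta b$, so $w\ge c/2\ge b/4$. The second inequality in (3) follows from $\|(A-rI)\xi\|\le(r+s)\|\xi\|$ and $\|\xi\|\le\|\mathbf 1-\alpha/w\|$.

Similarly, $(A+sI)\xi$ has entries $\tilde g(\alpha_x)$, where $\tilde g$ is a monic quadratic with constant term $s(r+1)$. This time $\sum\alpha_x\tilde g(\alpha_x)=0$ and $\sum\tilde g(\alpha_x)\ge0$. So $\tilde g$ has roots $0<\tilde u\le\tilde w$, and
$$\sum_x(\alpha_x-\tilde u)(\alpha_x-\tilde w)^2\le0.$$
Nonregularity forces $\min_x\alpha_x\le\tilde u\le\sqrt{s(r+1)}\le\sqrt{3P}$. ∎

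Expanding the first inequality in (3) gives
$$nK\le(\theta+s)(c^2-\theta+r).\tag{4}$$

## 3. High and low vertices

Put $\ell=6P/b$, and define
$$L=\{x:\alpha_x\le\ell\},\qquad H=\{x:\alpha_x\ge b-\ell\}.$$

**Lemma 6.** Suppose $b^2\ge100P$. Then $\ell\le0.06b$ and $\ell^2<P/2$, and the following hold.

(i) The sets $H$ and $L$ are nonempty and partition the vertex set. Also $b\le6P$.

(ii) Vertices of $L$ have degree between $P$ and $2P$. Vertices of $H$ have degree between $0.88b^2$ and $2b^2$.

(iii) For $x\in H$ and any vertex $z$, we have $|N(z)\setminus N(x)|\le9P$.

(iv) For $x\in H$, we have $|H\setminus N(x)|\le37P$.

*Proof.* The bounds on $\ell$ are immediate. By (2), $\alpha_y(b-\alpha_y)\le3P$ for every $y$. One of the two factors is at least $b/2$, so the other is at most $\ell$. This gives the partition.

By Lemma 5 some $\alpha_y\le\sqrt{3P}<b-\ell$, so $L\ne\emptyset$. Hence $\ell\ge1$, which proves (i). Part (ii) follows from (1). Part (iii) follows from (2), since $\alpha_z(\alpha_z-\alpha_x)\le b\ell=6P$.

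For (iv), each vertex of $H\setminus N(x)$ other than $x$ has at least $b^2/2$ neighbours in $N(x)$, by (1). By (iii), at most $9Pd_x\le18Pb^2$ edges leave $N(x)$. So there are at most $36P$ such vertices. ∎

**Proposition 7.** Every $\Gamma\in\mathcal G$ satisfies $n\lesssim b^2$.

*Proof.* By Lemma 5, $c\le2b$. If $b^2<100P$, then (4) gives $nP/3\le2\Delta\cdot4b^2\le808Pb^2$.

Suppose $b^2\ge100P$. For $y\in H$ we have $0<\alpha_y-u\le b$ and $\alpha_y-w\ge-\ell$, so $g(\alpha_y)\ge-6P$. For $y\in L$ we have $g(\alpha_y)\ge P/3-2b\alpha_y$. Thus (3) yields
$$P|L|/3\le6P|H|+2b\sum_{y\in L}\alpha_y.$$

Choose $x$ with $\alpha_x=b$, and count the walks $x\sim z\sim y$ with $y\in L$. At most $9P\Delta$ of them have $y\notin N(x)$, by Lemma 6(iii). At most $2P\Delta$ have $y\in N(x)$, by Lemma 6(ii). By (1),
$$b\sum_{y\in L}\alpha_y\le11P\Delta+|r-s|\Delta\le13P\Delta.$$
Hence $|L|\le18|H|+78\Delta$. Finally, $|H|\le\Delta+37P$ and $\Delta\le2b^2$. ∎

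## 4. Proof of Theorem 1

We repeatedly use the Cauchy–Schwarz inequality for a positive semidefinite form. The first argument is an averaged version of Hoffman's observation [9] that a vertex cannot split a large clique into two large parts when the smallest eigenvalue is bounded.

**Proposition 8.** If $b^2\ge1200sP$, then $r\le48s$.

*Proof.* Lemma 6 applies.

*Step 1: $H$ is large.* Let $x\in H$ and $T=N(x)\cap L$. Apply Cauchy–Schwarz for $A+sI$ to $e_x$ and $\mathbf 1_T$:
$$|T|^2\le s(s+2P)|T|.$$
So $|T|\le4sP$. Consequently $x$ has at least $b^2/2$ neighbours in $H$, and $|H|\ge600sP$.

*Step 2: some vertex of $L$ has many neighbours in $H$.* Let $E>0$ be the number of edges between $H$ and $L$, and put
$$a_H=\mathbf 1_H^{\mathsf T}(A-rI)\mathbf 1_H,\qquad a_L=\mathbf 1_L^{\mathsf T}(A-rI)\mathbf 1_L.$$
By Step 1, $a_H\ge(b^2/2-r)|H|\ge4sP|H|\ge E$. The matrix $A-rI$ has only one positive eigenvalue, so $a_Ha_L\le E^2$. Hence $a_L\le E$.

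On the other hand $a_L\ge(P-r)|L|-E$. Thus $E\ge K|L|/2\ge P|L|/6$. Choose $y\in L$ such that $S=N(y)\cap H$ has size $k\ge P/6$. Note that $k\le2P$.

*Step 3: that vertex splits $H$.* Put $f=\mathbf 1_S-(k/|H|)\mathbf 1_H$. Then
$$f\perp\mathbf 1,\qquad \|f\|^2\le k,\qquad e_y^{\mathsf T}(A+sI)f=k-k^2/|H|\ge k/2.$$
Let $J$ be the all-ones matrix. On $H\times H$, the matrix $J-A$ is nonnegative with row sums at most $37P$. Therefore
$$f^{\mathsf T}Af=-f^{\mathsf T}(J-A)f\le\frac{2k}{|H|}\,\mathbf 1_S^{\mathsf T}(J-A)\mathbf 1_H\le\frac{74Pk^2}{|H|}\le\frac{k^2}{8s}.$$
Cauchy–Schwarz for $A+sI$, applied to $e_y$ and $f$, gives $k^2/4\le s^2k+k^2/8$. Hence $rs/6\le k\le8s^2$. ∎

**Proposition 9.** If $s\ge2r$ and $b^2\ge1000rP$, then $b\lesssim r^2$.

*Proof.* Here $b^2\ge500P$, so Lemma 6 applies.

*Step 1: $L$ is independent.* By (1), two adjacent vertices of $L$ would have at most $\ell^2+r-s$ common neighbours. This number is at most $0.036s-s/2<0$. So $L$ is independent, and in particular $|H|\ge P$.

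*Step 2: $\theta\ge b^2/2$.* Let $x\in H$ and $T=N(x)\cap L$, and suppose $|T|\ge36P$. By Lemma 6(iii), each vertex of $H$ is nonadjacent to at most a quarter of $T$. Averaging over pairs, some two vertices of $T$ have at least $|H|/2\ge P/2>\ell^2$ common neighbours. This contradicts (1).

So $|T|<36P$. The subgraph induced on $H$ therefore has minimum degree at least $b^2/2$, and $\theta\ge b^2/2$.

*Step 3: each $x\in H$ has at most $40r^2$ neighbours in $L$.* The matrix
$$B=rI-A+\frac{\alpha\alpha^{\mathsf T}}{\theta+s}$$
has eigenvalues $0$ and $r+s$, so it is positive semidefinite. With $T$ as above and $t=|T|$, Steps 1 and 2 give
$$B_{xx}\le r+2,\qquad \mathbf 1_T^{\mathsf T}B\mathbf 1_T\le rt+\frac{2t^2\ell^2}{b^2},\qquad e_x^{\mathsf T}B\mathbf 1_T\le-t+\frac{2t\ell}{b}\le-\frac t2.$$
Now $r+2\le5r$ and $\ell/b\le0.006/r$. So Cauchy–Schwarz gives $t^2/4\le5r^2t+t^2/8$, that is, $t\le40r^2$.

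*Step 4: either $b\le80r^2$ or $\alpha$ is constant on $H$.* Let $\delta=b-\min_{x\in H}\alpha_x$ and $W=\sum_{z\in H}(b-\alpha_z)$. For $x\in H$,
$$b(\alpha_x^2+P)-\theta\alpha_x=\sum_{z\in N(x)}(b-\alpha_z).\tag{5}$$
By Lemma 6(iv) and Step 3, the right side lies between $W-37P\delta$ and $W+40r^2b$.

The values of the left side at $\alpha_x=b$ and $\alpha_x=b-\delta$ differ by
$$\delta(2b^2-b\delta-\theta)\ge\delta(b^2-7P).$$
Hence $\delta(b^2-44P)\le40r^2b$, and so $\delta b\le80r^2$. If $\delta\ne0$, then $\delta\ge1$ and we are done.

*Step 5: the case $\delta=0$.* Each $y\in L$ has all its neighbours in $H$, so $\theta\alpha_y=b(\alpha_y^2+P)$. The roots of this quadratic have product $P>\ell^2$. Hence $\alpha$ is constant on $L$ as well.

By (5), all vertices of $H$ now have the same number $t>0$ of neighbours in $L$. All vertices of $L$ have the same degree $d\le2P$. So the partition $\{H,L\}$ is equitable. Its quotient matrix has eigenvalue $\theta$ and determinant $-td$.

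The other eigenvalue of the quotient is a negative eigenvalue of $A$, so it equals $-s$. Thus $s\theta=td\le80r^3s$. By Step 2, $b^2\le160r^3\lesssim r^4$. ∎

*Proof of Theorem 1.* We bound $b$ in three cases.

- If $M\le48m$, then Lemma 6(i) gives $b^2\le\max(100P,36P^2)\lesssim m^4$.
- If $r>48s$, then Proposition 8 gives $b^2<1200m^2M$.
- If $s>48r$, then Proposition 9 gives $b^2\lesssim m^2M+m^4$.

By Proposition 7, $n\lesssim m^2M+m^4$ in every case. Lemma 4 now gives $M^2\lesssim m^4M+m^6$. Hence $M\lesssim m^4$ and $n\lesssim m^6$. ∎

**Remark on the exponents.** The cone over a strongly regular graph with $v$ vertices, degree $k$ and smallest eigenvalue $-s$ has three eigenvalues exactly when $v=s(k+s)$ [11]. This holds for the intersection graph of the lines of $\mathrm{AG}(3,q)$, where $r=q^2$, $s=q$ and $v\sim q^4$. So the first bound of Theorem 1 is attained up to a constant, and the exponent 6 cannot be replaced by anything below 4.

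To lower the exponent 6, one would have to exclude the strongly regular parameters
$$k=r(s+1),\quad v=s(k+s),\quad \lambda=2r-s,\quad \mu=r,\qquad\text{where } r+s=s^2(s^2-1)/3.$$
Here $v\sim s^6/3$, and the multiplicity of $r$ is the integer $(s+1)(s^2-1)-3$. For large $s$ these parameters satisfy the Krein conditions and the absolute bound.

## 5. Proof of Theorem 2

By Lemma 5 and Proposition 7, the numbers $w^2$, $b^2$ and $n$ agree up to constant factors. Put
$$\varepsilon_x=\min(|\alpha_x-u|,|\alpha_x-w|),\qquad V=\sum_x\varepsilon_x^2.$$

**Lemma 10.** $V\lesssim M^2$.

*Proof.* Let $D=w-u$. Since $|g(\alpha_x)|\ge\varepsilon_x\max(\varepsilon_x,D/2)$,
$$\sum_xg(\alpha_x)^2\ge\max\Big(\frac{V^2}{n},\frac{VD^2}{4}\Big)\ge\frac{V(V+nD^2)}{8n}.$$
Since $|w-\alpha_x|\le\varepsilon_x+D$, inequality (3) bounds the same sum above by $8M^2(V+nD^2)/w^2$. Hence $V\le64M^2n/w^2\lesssim M^2$. ∎

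**Proof of (a).** Take $k_1=u^2+P$ and $k_2=w^2+P$. Then $\operatorname{dist}(d_x,\{k_1,k_2\})\le2b\varepsilon_x$, so Lemma 10 gives the first bound. Lemma 4 gives $M^4\lesssim P^2n\le n^3$, which is the second.

**Proof of (b).** Let $\nu$ be the number of distinct degrees. Distinct entries of $\alpha$ differ by at least 1. So if $\nu$ exceeds an absolute constant, at least $\nu/2$ of them are at distance $\gtrsim\nu$ from both $u$ and $w$. Thus $\nu^3\lesssim1+V\lesssim M^2$.

If $b^2\ge100P$, then Lemma 6 gives $\nu\le2\ell+1\lesssim P/b$. Otherwise $\nu\le b\lesssim P/b$. In both cases Lemma 4 gives $\nu\lesssim mM/\sqrt n\lesssim m^2$.

**Proof of (c).** We may assume that $m$ exceeds a large absolute constant. Put
$$\tau=\theta+s,\qquad F(t)=t(c^2-t).$$
Since $\tau\le2n$, inequality (4) gives $nK\le F(\tau)+O(nM)$. As $M/K\le3/m$, it suffices to prove
$$F(\tau)\le2K\Delta+O(nM).\tag{6}$$
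Recall that $K=uw$ and $c=u+w$. Also $\Delta\ge w^2+K=wc$, so $2K\Delta\ge2uw^2c$.

Suppose first that $w\le4u$. For $1\le t\le4$ we have
$$(t+1)^3-8t^2=(t-1)(t^2-4t-1)\le0.$$
Taking $t=w/u$ gives $F(\tau)\le c^4/4\le2uw^2c$, which proves (6).

Now suppose $w>4u$. Then $2K\le c^2/2\le w^2$, and
$$F(2K)=2K(u^2+w^2)\le2K\Delta,\qquad F(w^2)=uw^2(u+2w)\le2K\Delta.$$
Since $F$ increases up to $c^2/2$ and decreases afterwards, (6) holds unless $2K<\tau<w^2$. In that range we show
$$\tau\ge w^2-O(M).\tag{7}$$
This gives $F(\tau)\le F(w^2)+O(nM)$, and hence (6).

So assume $2K<\tau<w^2$, and note that $M\lesssim\tau/m$. Let $X=\{x:\alpha_x\ge c/2\}$ and $p=|X|$. Since $uc\le5K/4\le5\tau/8$ and $m$ is large,
$$\sum_x\alpha_x(\alpha_x-u)=\tau(\tau-r-s-uc)\ge\tau^2/4.$$
Outside $X$ we have $|\alpha_x-u|=\varepsilon_x$. So the left side is at most $pb^2+\|\alpha\|\sqrt V=pb^2+O(\tau M)$. Therefore
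$$\tau^2\lesssim pw^2.\tag{8}$$

The matrix $A+sI-\alpha\alpha^{\mathsf T}/(\theta-r)$ is positive semidefinite. Evaluate it on $\mathbf 1_X$, using $\mathbf 1_X^{\mathsf T}A\mathbf 1_X\le p^2$. Writing $\bar\alpha$ for the mean of $\alpha$ on $X$, we get
$$p\,\bar\alpha^2\le\tau(p+s).\tag{9}$$
As $\bar\alpha\ge w/2$, inequalities (8) and (9) give $\tau\lesssim p+s$. Since $s\lesssim\tau/m$, it follows that $p\gtrsim\tau$ and $p\ge s$. Then (9) gives $w^2\le8\tau$, so $p\gtrsim w^2$.

Lemma 10 now gives $\bar\alpha\ge w-\sqrt{V/p}\ge w-O(M/w)$. Substituting in (9),
$$w^2-O(M)\le\tau+s\tau/p=\tau+O(M).$$
This is (7). Thus $\Delta\ge n/2-O(n/m)$, and $m\gtrsim n^{1/6}$ by Theorem 1. ∎

## 6. Proof of Theorem 3

The *coherent closure* $\mathcal W$ of a graph is the smallest matrix algebra that contains $I,J,A$ and is closed under transposition and entrywise multiplication. Its dimension is the *coherent rank*. If $B\in\mathcal W$, then by interpolation $\mathcal W$ contains the 0–1 matrix marking the positions where $B$ takes any given value. In particular, the coherent rank is at least the number of distinct entries of $B$.

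Our construction uses the matched partitions of Wallis [13], Fon-Der-Flaass [6] and Muzychuk [10]. For $q=4$ it has the parameters of the 84-vertex graph of Greaves and Yip [8]. The additional ingredient is a local change that marks some of the parts without changing the three eigenvalues.

### The graphs

Let $q=4^j$ and $Z=\mathbb F_4^j$. The vertex set consists of copies $U_1,\dots,U_{q-1}$ of the additive group $\mathbb F_4\times Z$, and copies $Y_1,\dots,Y_{q+5}$ of $Z$. There are $5q^2+q$ vertices. All characters of these groups take values $\pm1$.

For each $i$, choose distinct vectors $c_{ik}\in Z$ for $k\in\{1,\dots,q-1\}\setminus\{i\}$. Define
$$f_{ik}:U_i\to\mathbb F_4,\qquad f_{ik}(v,z)=v+c_{ik}\cdot z.$$
Three nontrivial characters of $U_i$ factor through each $f_{ik}$, and these triples are disjoint for different $k$. This leaves $4q-1-3(q-2)=q+5$ nontrivial characters of $U_i$, which we label $\chi_{i1},\dots,\chi_{i,q+5}$. Label the nontrivial characters of $Y_l$ as $\psi_{l1},\dots,\psi_{l,q-1}$.

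Finally, choose a matching on $\{1,\dots,q-1\}$, and let $T$ be the set of indices it covers. The edges are as follows.

1. Join any two vertices in different parts $Y_l$ and $Y_{l'}$.
2. Join $x\in U_i$ to $y\in Y_l$ if $\chi_{il}(x)=\psi_{li}(y)$.
3. If $i\ne k$ are not matched to each other, join $x\in U_i$ to $y\in U_k$ if $f_{ik}(x)=f_{ki}(y)$.
4. If $i$ is matched to $k$, join $x,x'\in U_i$ if $f_{ik}(x)+f_{ik}(x')=1$.

The graph is simple and connected.

### The eigenvalues

Extend each character of a part by zero to the whole vertex set. The neighbours of a vertex within a part form a coset of a subgroup, or the empty set. A character sums to zero on a coset unless it is trivial on the subgroup. Hence
$$A\chi_{il}=2q\,\psi_{li},\qquad A\psi_{li}=\tfrac q2\,\chi_{il}.$$
Likewise, for each nontrivial additive character $\varphi$ of $\mathbb F_4$,
$$A(\varphi\circ f_{ik})=\begin{cases}q\,\varphi(1)\,(\varphi\circ f_{ik})&\text{if $i$ is matched to $k$},\\ q\,(\varphi\circ f_{ki})&\text{otherwise,}\end{cases}$$
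where $\circ$ here denotes composition. So $A^2=q^2I$ on the span of the nontrivial characters, and both $q$ and $-q$ occur there.

On vectors that are constant on each part, $A$ acts by
$$\begin{pmatrix}q(J-\Pi)&\frac q2J\\ 2qJ&q(J-I)\end{pmatrix},$$
where $\Pi$ is the permutation matrix that swaps matched indices. On vectors summing to zero in each of the two blocks, the square of this matrix is again $q^2I$. The remaining two dimensions give
$$\begin{pmatrix}q(q-2)&q(q+5)/2\\ 2q(q-1)&q(q+4)\end{pmatrix},$$
whose eigenvalues are $2q^2+3q$ and $-q$.

The graph therefore has exactly the three stated eigenvalues. Its degrees are $(3q^2+q)/2$ on $U=\bigcup U_i$ and $3q^2+2q$ on $Y=\bigcup Y_l$.

### The coherent rank

Since the degrees differ, $\mathcal W$ contains the diagonal indicator matrices $D_U$ and $D_Y$.

Two vertices in different parts $U_i,U_k$ have exactly $q(q+5)/4$ common neighbours in $Y$. For two vertices in the same part $U_i$, that number is a multiple of $q/2$. Since $q+5$ is odd, the matrix $AD_YA$ distinguishes the two cases.

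Hence $\mathcal W$ contains the adjacency matrix $R$ of the edges of type 4. The diagonal of $R^2$ is $qD_T$, where $D_T$ is the diagonal indicator matrix of $\bigcup_{k\in T}U_k$. Thus $AD_TA\in\mathcal W$. If $1\notin T$, its entry at the vertices $(0,0)$ and $(0,z)$ of $U_1$ is
$$q\,|\{k\in T:c_{1k}\cdot z=0\}|.\tag{10}$$

Now take $j=3h$ and write $Z=\mathbb F_4^{2h}\times\mathbb F_4^h$. For each $a=1,\dots,2h$, choose $2^a$ vectors of $Z$ whose first component is the $a$th standard basis vector. This is possible because $2^a\le4^h$.

The resulting set $C$ has even size $2^{2h+1}-2\le q-2$. We may therefore choose the matching and the vectors $c_{1k}$ so that $1\notin T$ and $\{c_{1k}:k\in T\}=C$.

For $z=(z',0)$ with $z'\in\{0,1\}^{2h}$, the entry (10) equals
$$q\sum_{a:\,z'_a=0}2^a.$$
These $4^h=q^{1/3}$ numbers are distinct, so the coherent rank is at least $q^{1/3}$. ∎
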